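\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\SM}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\RW}{R^{\mathrm W}}
\newcommand{\RM}{R^{\mathrm M}}
\DeclareMathOperator{\Var}{Var}
\title{Any Number of Strategic Women:\\Ranks to Vanishing Error and the Size of the Core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
In a uniformly random market with $n$ men and $n$ women, $k$ fixed women manipulate men-proposing deferred acceptance so that each obtains her best stable husband. For every $1\le k\le n$, we show that the women's and men's average ranks are $X/B$ and $nB/X$ up to polynomially small relative errors, where $X$ is a coupon-collector time and $B$ is an independent $\mathrm{Beta}(k,1)$ variable. The women's expected average rank is $H_n(\ln n-2\ln H_n+1)+o(1)$ for $k=1$ and $\frac{k}{k-1}H_n+o(1)$ for all $k\ge2$, where $H_n$ is the harmonic number. Kupfer had obtained the leading order for $k=1$. For fixed $k$, we also prove that the expected number of stable matchings surviving optimal truncation is asymptotic to $n/(ek)$.
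\end{abstract}

\section{Results and outline of the proof}

Under uniform preferences, truthful men-proposing deferred acceptance (DA) leaves the women of a balanced market with average rank near $n/\ln n$~\cite{pittel89}. Kupfer proved that one strategic woman lowers the expected value to $O((\ln n)^4)$~\cite{kupfer}. He later obtained the asymptotic value $(\ln n)^2$, together with a first-order limit law for both sides~\cite[Theorem~1]{kupfer26}. Ndiaye, Norin, and Vetta~\cite{nnv21} studied coalitions that force exactly the women-optimal matching $\mu^W$. The smallest one has about $\frac12\ln n$ members on average, but a coalition chosen in advance needs $n-o(n)$. We determine the ranks for every size of a coalition chosen in advance, and the women's mean up to an additive error that tends to zero.

Each of $n$ men and $n$ women ranks the whole other side uniformly and independently, with rank~1 the best. A set $G$ of $k\ge1$ women is fixed beforehand. Its members see the profile and may report any ordered lists of acceptable men, while everyone else reports truthfully. Their joint report is \emph{optimal} if DA gives each $w\in G$ her best stable husband $b_w=\mu^W(w)$, as in~\cite[Section~3.1]{nnv21}. Truncating each list after $b_w$ is optimal, and no joint report does strictly better for all members~\cite{dgs87}. For $k=1$ this is the notion used in~\cite{kupfer26}.

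Let $\RM$ and $\RW$ be the average true ranks that men and women give their partners in the outcome. Let $\RW_-$ be the women's average rank in $\mu^W$, and let $\Phi$ be the fraction of all women who obtain their best stable husband. Put $L=\ln n$ and $H=H_n=\sum_{i\le n}1/i$.

\begin{theorem}\label{thm:ranks}
There is an absolute constant $c>0$ such that the following hold under every optimal joint report, uniformly in $1\le k\le n$.

\textup{(a)} The market can be coupled with independent variables $X$ and $B$, where $\PP(X\le x)=(1-e^{-x})^n$ for $x\ge0$ and $\PP(B\le u)=u^k$ for $u\in[0,1]$, so that with probability $1-O(n^{-c})$,
\begin{equation}\label{eq:joint}
\begin{aligned}
\RW&=X/B+O(n^{-c}),&\qquad \RM&=(1+O(n^{-c}))\,nB/X,\\
\RW_-&=X+O(n^{-c}),& \Phi&=B+O(n^{-c}).
\end{aligned}
\end{equation}

\textup{(b)} The expected ranks are
\begin{align}
\E\RW&=H\,(L-2\ln H+1)+O(L^{-1/2})&&(k=1),\label{eq:one}\\
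\E\RW&=\frac{k}{k-1}\,H+O(n^{-c})&&(k\ge2),\label{eq:many}\\
\E\RM&=\frac{kn}{k+1}\,\E[1/X]+O(n^{1-c})=\frac{k}{k+1}\,\frac nH\,\bigl(1+O(L^{-2})\bigr)&&(k\ge1).\label{eq:men}
\end{align}
\end{theorem}

Since $X/L\to1$ in probability, $(L\RM/n,\RW/L)\Rightarrow(B,1/B)$ for fixed $k$. Theorem~1 of~\cite{kupfer26} consists of this limit and the leading terms of~\eqref{eq:one} and~\eqref{eq:men}, all at $k=1$. With Euler's constant $\gamma$, formula~\eqref{eq:one} reads
\[
\E\RW=L^2-2L\ln L+(1+\gamma)L-2\gamma\ln L-\gamma+o(1).
\]
The corrections are substantial: at $n=10^4$ the main term of~\eqref{eq:one} is $55.3$, whereas $L^2=84.8$. The squared logarithm is special to $k=1$, since a second strategic woman brings the mean down to $2H_n+o(1)$. Also $\E\Phi=k/(k+1)+o(1)$. For $k=1$ this confirms the value $1/2$ suggested by a heuristic and simulations in~\cite[Section~3.2]{kupfer}. Section~\ref{sec:core} shows that the rank width of the residual core vanishes exactly when $k/\ln n\to\infty$, and finds the expected size of that core, which was left open in~\cite{kupfer26}.

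Our proof crosses the lattice in the direction opposite to~\cite{kupfer26}. Women propose in Poisson time and reach $\mu^W$ at time $X$. They then continue to propose, exposing rotations, until a husband of some member of $G$ receives a record offer. This happens at about time $X/B$. It freezes a long chain of couples, after which few other women can move. This gives~\eqref{eq:joint}, and a tail bound gives~\eqref{eq:many}. For $k=1$ the variable $X/B$ has infinite mean, so Section~\ref{sec:one} combines the coupling with Kupfer's uniform index to evaluate the rare outcomes.

An event holds \emph{quite surely} (q.s.) if it fails with probability $n^{-\omega(1)}$, and is \emph{likely} if it fails with probability $O(n^{-c})$. The constant $c>0$ may decrease from line to line, and $n$ is large. When an adapted count has bounded conditional probabilities or rates, we compare it with a binomial or Poisson variable and apply Chernoff's bound, stopping the count if a hypothesis for the comparison fails. We write $\varphi(s)=(1-e^{-s})/s$, a decreasing function. The variable $X$ is distributed as a sum of independent exponentials with means $1,\frac12,\dots,\frac1n$. Thus $\E X=H$ and its central moments are bounded. Its distribution function gives $\E X^{-p}=O(L^{-p})$ for fixed $p>0$.

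\section{A record time for the optimal outcome}\label{sec:record}

Let $\SM$ be the set of true stable matchings, and put $\CC_G=\{\mu\in\SM:\mu(w)=b_w\text{ for all }w\in G\}$. The first lemma is essentially the lattice description in~\cite[Section~3.1]{nnv21}; for $k=1$ see~\cite[Lemma~1]{kupfer26}. We use the standard facts that DA is optimal for the proposing side, that the two sides order stable matchings oppositely, and that all stable matchings of a profile match the same agents~\cite{gi89}.

\begin{lemma}\label{lem:outcome}
Every optimal joint report yields the same matching $\mu_G$. It belongs to $\CC_G$, and every man weakly prefers it to every other member of $\CC_G$.
\end{lemma}
\begin{proof}
Let $P_0$ be the profile in which each $w\in G$ lists only $b_w$, and let $\mu_G$ be its DA outcome. Since $\mu^W$ is stable for $P_0$, we have $\mu_G(w)=b_w$ on $G$.

Let $P$ be any profile that is truthful outside $G$, and let $\nu$ be $P$-stable with $\nu(w)=b_w$ on $G$. Then $\nu$ is $P_0$-stable, so all men weakly prefer $\mu_G$ to $\nu$. A pair blocking $\mu_G$ under $P$ would contain a woman of $G$, and would therefore block $\nu$. Hence $\mu_G$ is $P$-stable. Taking $P$ truthful proves the second assertion. Taking $P$ to be an optimal report and $\nu$ its DA outcome gives $\nu=\mu_G$.
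\end{proof}

\paragraph{Revealing the profile.}
We use proposals with replacement, as in~\cite{wilson72,kmp90}. \emph{Draws} arrive as a Poisson process of rate $n$. Each lands on a uniform man and carries an independent uniform score in $(0,1)$. It is made by a woman chosen on the basis of the past. If the man is not yet on her list, the draw is \emph{fresh}: he is added to the end of the list, and the score becomes his score for her. Otherwise the draw is \emph{void} and is ignored. Men prefer lower scores. Completing all lists and scores independently gives a uniform profile. A man's \emph{threshold} is his score for his current partner, or $1$ if he has none.

First run women-proposing DA. The women enter one at a time, and a rejected woman proposes next. The run ends in $\mu^W$ at the first time $X$ by which every man has been drawn. This $X$ has the law in Theorem~\ref{thm:ranks}. Put $A=\{b_w:w\in G\}$. Unless stated otherwise, the entry order is uniform and independent of the draws. The draws determine the husband of each entry position, so $A$ is then a uniform $k$-set independent of the entire Poisson process.

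Call a draw a \emph{record} if its score is below those of all earlier draws, fresh or void, on the same man. Let $T_m$ be the time of the first record on $m$ after $X$, and let $m_*$ be the man drawn at time $X$. Given $X=x$ and $m_*$, the other men have independent rate-one processes conditioned to meet $[0,x]$. For $m\ne m_*$ and $s\ge x$, the event $T_m>s$ says that his lowest score in $[0,s]$ falls in $[0,x]$. Therefore
\[
\PP(T_m>s\mid X=x,m_*)=\frac{(1-e^{-s})\,x/s}{1-e^{-x}}=\frac{\varphi(s)}{\varphi(x)}.
\]
Set $U_m=\varphi(T_m)/\varphi(X)$ for $m\ne m_*$, and let $U_{m_*}$ be an additional independent uniform variable. The $U_m$ are independent, uniform, and independent of $(X,A)$. Define
\[
B=\max_{m\in A}U_m,\qquad T=\min_{m\in A}T_m.
\]
Then $(X,B)$ has the required joint law, and if $m_*\notin A$,
\begin{equation}\label{eq:T}
\varphi(T)=B\varphi(X),\qquad\text{that is,}\qquad T=\frac XB\cdot\frac{1-e^{-T}}{1-e^{-X}}.
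\end{equation}

\paragraph{Searching for rotations.}
For $\mu\in\SM$, let $s_\mu(w)$ be the first man after $\mu(w)$ in $w$'s order who prefers $w$ to his wife. If $s_\mu(w_i)=\mu(w_{i+1})$ around a cycle of distinct women, then moving each $w_i$ to $s_\mu(w_i)$ gives another stable matching~\cite{gi89}. This step is a \emph{rotation}, and it improves every man involved. For $\mu\in\CC_G$ we also have
\begin{equation}\label{eq:freeze}
\mu_G(w)\ne\mu(w)\quad\Longrightarrow\quad s_\mu(w)\text{ has different wives in $\mu$ and $\mu_G$}.
\end{equation}
Indeed, $\mu_G(w)$ prefers $w$ to his wife in $\mu$, so he comes after $\mu(w)$ in her order. Thus $s_\mu(w)$ either equals him or precedes him. In the second case, stability forces $s_\mu(w)$ to prefer his wife in $\mu_G$ to $w$.

A \emph{search} starts from a matching $\mu\in\CC_G$, a set $F\supseteq A$ of men who have the same wife in $\mu$ and $\mu_G$, and a \emph{root} $w_1$ with $\mu(w_1)\notin F$. It maintains a path $w_1,\dots,w_\ell$ of distinct women with $s_\mu(w_i)=\mu(w_{i+1})$ for $i<\ell$. Initially $\ell=1$. The \emph{tip} $w_\ell$ draws, if necessary, until $m=s_\mu(w_\ell)$ is on her list; if there is no such man, she draws forever. Then one of the following steps is taken, and the procedure repeats.
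\begin{enumerate}
\item If $m\in F$, the search stops.
\item If $m=\mu(w_i)$ for some $i<\ell$, the rotation $w_i,\dots,w_\ell$ is applied to $\mu$. The path is cut back to $w_1,\dots,w_{i-1}$, or to $w_1$ if $i=1$.
\item Otherwise $\mu(m)$ is appended to the path.
\end{enumerate}
No rotation involves a man of $F$, so the hypotheses on $\mu$ and $F$ persist. When the search stops, applying~\eqref{eq:freeze} backwards along the path shows that all its women have their $\mu_G$-husbands. This is the usual method of finding rotations~\cite{gi89}. Freezing a chain that cannot close is an idea of Ashlagi, Kanoria, and Leshno~\cite{akl17} for unbalanced markets.

The \emph{exploration} consists of women-proposing DA followed by at most two searches. The first search starts from $\mu^W$, with $F=A$ and a fixed root outside $G$. We call its final matching $\nu$. A second search starts from $\nu$, with the husbands of the first search's final path added to $F$. By induction, the following holds during both searches:
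\begin{equation}\label{eq:lists}
\text{if $w$ is off the path and $\mu(w)\notin F$, then her revealed list ends at $\mu(w)$.}
\end{equation}
In particular, a newly appended woman must draw before the path changes again. Each rotation is closed by a new draw on the husband of a path woman.

\begin{lemma}\label{lem:short}
Let $t$ be an integer with $L^2\le t\le n^{1/100}$, and put $D=50t^2$. Call a man \emph{open} until a draw with score below $1/t$ lands on him. Call a draw \emph{strong} if it is fresh, lands on an open man, and has score below $1/t$. For any entry order, q.s.\ the following hold for the exploration up to time $t$.
\begin{enumerate}
\item[\textup{(i)}] For all $s\le t$, there are $ns+O(n^{0.6})$ arrivals by time $s$. At most $2t$ land on any one man.
\item[\textup{(ii)}] Each woman makes at most $D$ draws, and at most $2tD$ draws are void.
\item[\textup{(iii)}] Any $h=\lceil n^{1/8}\rceil$ consecutive draws include at least $h/(8t)$ strong ones.
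\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Poisson concentration. The number of men open at time $t$ is binomial with mean $n/e$, so it is q.s.\ at least $n/3$. As long as $n/3$ men are open and no woman has made more than $D$ draws, each draw is strong with conditional probability at least $1/(4t)$.

Suppose that $w$ makes a strong draw on $m$. We claim that, before she draws again, either she becomes the root of a new search, or another draw lands on $m$ or on her current husband. Indeed, until $m$ is drawn again he prefers $w$ to every other woman who has drawn him. In DA he therefore holds her. In a search she keeps $s_\mu(w)=m$ until she marries him. While she is his wife she cannot be appended. The only remaining case is that $w$ is the root, and the rotation that marries her to $m$ leaves her as the tip. When she made her strong draw she was the whole path, so that rotation was closed by a later draw on her husband. This proves the claim.

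Draws on the last man of $w$'s list or on her husband arrive at rate at most $2$. Q.s.\ there are at most $4t$ of them, and hence $w$ makes at most $4t+3$ strong draws. On the other hand, the first woman to reach $D$ draws would q.s.\ have made at least $D/(8t)>4t+3$ strong ones. So q.s.\ no woman reaches $D$ draws. Void draws then arrive at rate at most $D$, which gives (ii). The lower bound $1/(4t)$ and a union bound over starting points give (iii).
\end{proof}

From now on $t=\lfloor n^{1/100}\rfloor$ and $D=50t^2$, except where we explicitly take $t=\lceil L^2\rceil$. Since $X\le L^2$ q.s., the latter choice shows that
\begin{equation}\label{eq:maxrank}
\text{q.s.\ every woman $w$ gives $b_w$ rank $O(L^4)$.}
\end{equation}

\begin{lemma}\label{lem:first}
For $k\le t$, the following are likely. The first search stops at time $T$, where $T\le t/2$ and $T=X/B+O(n^{-1/3})$. Its final path has $O(n^{3/4})$ women, and the thresholds of their husbands have sum $\sigma\ge n^{1/10}$.
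\end{lemma}
\begin{proof}
\emph{Stopping time.} It is likely that $m_*\notin A$, $L/2\le X\le2L$, and $B\ge8L/t$. Then~\eqref{eq:T} gives both estimates for $T$.

It is also likely that no void draw of DA or the first search lands on $A$ by time $t$. For DA, the set $A$ is independent of the targets of void draws, so the failure probability is $O(ktD/n)$. For the search, Lemma~\ref{lem:short} shows that q.s.\ at most $2kt$ women have a man of $A$ on their lists. They make at most $2ktD$ draws, each landing on $A$ with probability $k/n$. The failure probability is thus $O(k^2tD/n)$. Without such void draws, each threshold in $A$ is the lowest score drawn on that man, so the search stops exactly at $T$.

\emph{Length.} Let $r=\lceil n^{3/4}\rceil$. Q.s.\ at most $2tn^{2/3}$ men receive a score below $n^{-1/3}$ by time $t$. Suppose that the path has at least $r$ women. Among the husbands of the first $r$, at least $r/2$ have threshold at least $n^{-1/3}$ and are not on the tip's list. The next draw therefore cuts the path below length $r$ with probability at least $n^{-7/12}/2$. Growing from length $r$ to $2r$ requires $r$ consecutive draws with no such cut. From a given draw this has probability at most $\exp(-n^{1/6}/2)$. Thus q.s.\ the length stays below $2r$ up to time $t$.

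\emph{Weight.} Call a draw \emph{early} if it is among the first $h$ draws of the search, or among the first $h$ after a rotation. While the length is below $2r$, rotations occur at rate at most $2r$. Each draw lands on $A$ with probability $k/n$. The probability that an early draw stops the search by time $t$ is therefore at most
\[
h(1+2rt)\,k/n+n^{-\omega(1)}=O(n^{-1/10}).
\]
If the last draw is not early, the preceding $h$ draws belong to the search and close no rotation. Each strong draw among them appends a woman whose husband has threshold at least $1/t$, and she remains on the path. Lemma~\ref{lem:short}(iii) gives $\sigma\ge h/(8t^2)\ge n^{1/10}$.
\end{proof}

The next lemma shows that the frozen path blocks almost all further rotations. As in Wilson's cycle-popping algorithm~\cite{wilson96}, we are free to begin the next search at the woman we want to study.

\begin{lemma}\label{lem:second}
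For $k\le t$, it is likely that $\nu$ and $\mu_G$ differ for at most $n^{0.95}$ women, and that every woman gives her $\mu_G$-husband rank at most $D$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the event that the first search stops by time $t/2$ with $\sigma\ge n^{1/10}$. It is likely, and it is determined when that search stops. Women in $G$ or on the final path already have their $\mu_G$-husbands. Fix any other woman $w$ and, on $\mathcal G$, continue with a second search rooted at $w$.

The thresholds in $F$ do not change. While lists have length at most $D$, the search stops at rate at least $\sigma-D\ge n^{1/10}/2$. Hence q.s.\ it stops within one time unit. At that point $w$ has her $\mu_G$-husband, whose rank is q.s.\ at most $D$ by Lemma~\ref{lem:short}(ii). She can change husbands only if a draw lands on $\nu(w)$ before the search stops. Such draws have rate $1$, so
\[
\PP\bigl(\mathcal G,\ \mu_G(w)\ne\nu(w)\bigr)\le2n^{-1/10}+n^{-\omega(1)}.
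\]
The choice of $w$ affects only the order in which the rest of the profile is revealed, and not the joint law of the profile and the first search. We may therefore sum these bounds over $w$. Markov's inequality completes the proof.
\end{proof}

\section{The joint law and the mean ranks of a coalition}\label{sec:law}

To pass between the two sides we use Pittel's law of hyperbola~\cite{pittel92}, in the form recalled in~\cite[Section~1]{pittel19}. It states that, for each fixed $\alpha<1/4$, q.s.\ the men's and women's total ranks in every stable matching have product within $n^{3-\alpha}$ of $n^3$. Since $\mu_G\in\SM$,
\begin{equation}\label{eq:hyperbola}
\RM\RW=n\bigl(1+O(n^{-1/8})\bigr)\quad\text{q.s.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}\textup{(a)}]
The women's total rank in $\mu^W$ is the number of fresh draws by time $X$. By Lemma~\ref{lem:short}, q.s.\ $\RW_-=X+O(n^{-0.4})$.

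Suppose first that $k\le t$, and work on the events of Lemmas~\ref{lem:short}--\ref{lem:second}, with $m_*\notin A$. By~\eqref{eq:lists}, the women's total rank in $\nu$ differs from the number of fresh draws by time $T$ by $O(n^{3/4}D)$. Passing to $\mu_G$ changes it by at most $n^{0.95}D$. Hence $\RW=T+O(n^{-0.03})=X/B+O(n^{-0.03})$.

To estimate $\Phi$, discard $m_*$, the men of $A$, the targets of void draws, and the husbands of the final path. These are $O(n^{3/4})$ men. If a remaining man $m$ has $T_m>T$, he receives no offer better than his $\mu^W$-wife and keeps her in $\nu$. If $T_m<T$, his record either closes a rotation or appends his wife. She leaves the path only through a rotation, so in both cases he has a different wife in $\nu$. By~\eqref{eq:T} and Lemma~\ref{lem:second},
\[
n\Phi=|\{m:U_m<B\}|+O(n^{0.95}).
\]
The empirical distribution function of the $U_m$ is q.s.\ uniformly within $n^{-1/3}$ of the identity. This gives $\Phi=B+O(n^{-c})$.

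If $k>t$, choose $G'\subset G$ of size $t$, and let $(X,B')$ be its coupling. Put $B=(B')^{t/k}$, which has the required law. Q.s.\ $1-L^2/t\le B'\le B\le1$. Since $\CC_G\subseteq\CC_{G'}$, each woman's rank in $\mu_G$ lies between her ranks in $\mu^W$ and $\mu_{G'}$. The estimates for $\RW$ and $\Phi$ follow from those for $G'$. In both cases~\eqref{eq:hyperbola} gives the estimate for $\RM$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:many} and~\eqref{eq:men}]
Since $\RM\le n$ and $\E X^{-2}=O(1)$, we may take expectations in the estimate for $\RM$. Now $\E B=k/(k+1)$ and
\[
\E[1/X]=\frac1H+\frac1{H^2}\E\frac{(X-H)^2}{X}=\frac1H+O(L^{-3}),
\]
which proves~\eqref{eq:men}.

For~\eqref{eq:many}, take distinct $g,g'\in G$ and represent the women's preferences by independent uniform scores. Run men-proposing DA with $g$ and $g'$ rejecting all scores above $\theta=L^5/n$, and with everyone else truthful. By~\eqref{eq:maxrank}, q.s.\ $b_g$ and $b_{g'}$ remain acceptable. Then $\mu_G$ is stable for this profile, so the run matches everyone and makes at most $n\RM$ proposals.

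Generate this run by draws, with the sexes interchanged. Q.s., for every man and every $q\le n$, his first $q$ distinct choices take at most $qL^2$ draws. Indeed, for $q\le n/2$ each draw is fresh with probability at least $1/2$, and $nL^2/2$ draws q.s.\ cover all women. By~\eqref{eq:hyperbola}, the event $\RW>x$ therefore q.s.\ implies that the run uses at most $d=2n^2L^2/x$ draws. One of these lands on $g$ and another on $g'$, both with score at most $\theta$. Thus
\[
\PP(\RW>x)\le(d\theta/n)^2+n^{-\omega(1)}=4L^{14}/x^2+n^{-\omega(1)}.
\]
As $\RW\le n$, this gives $\E(\RW)^2=O(L^{15})$. Also $\E(X/B)^{3/2}=O(L^{3/2})$ uniformly in $k\ge2$. By H\"older's inequality, the exceptional event in~\eqref{eq:joint} contributes $O(n^{-c})$ to both $\E\RW$ and $\E[X/B]=kH/(k-1)$.
\end{proof}

\section{The mean rank for a single strategic woman}\label{sec:one}

Let $G=\{g\}$. We start from the uniform index of~\cite[Section~2]{kupfer26}. Run men-proposing DA with $g$ rejecting everyone, always choosing the free man of smallest label. Let $K$ be the number of her proposers, and put $V=n/K$. Her favorite proposer is $b_g$; see~\cite{kmp90} or~\cite[Lemma~1]{kupfer26}. Given all preferences but hers, his position $J$ among the proposers is uniform on $\{1,\dots,K\}$.

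For $j\le K$, let \emph{run $j$} be the run in which $g$ holds her $j$th proposer and rejects all others. It ends in a perfect matching, and we write $M_j$ for the men's average rank there. Set $M_j=n$ for $j>K$. These variables do not depend on $g$'s preferences, and $\RM=M_J$ by Lemma~\ref{lem:outcome}. Therefore
\begin{equation}\label{eq:index}
\E[n/\RM]=\E\Bigl[V\sum_{j\le K}1/M_j\Bigr].
\end{equation}
We split the sum at $a=\lfloor t/2\rfloor$. The late terms satisfy
\begin{equation}\label{eq:late}
M_j=j\bigl(1+O(n^{-c})\bigr)\quad\text{for all }a<j\le K,\quad\text{q.s.}
\end{equation}
This follows from Kupfer's insertion argument. Condition on the market without $g$, which determines the sequence of proposals to other women. Suppose that man $m$ makes $q_m$ of the first $d$ such proposals. Then he has proposed to $g$ before the $d$th with probability $q_m/n$, independently of the other men. The number $Z_d$ of these offers to $g$ thus q.s.\ satisfies $|Z_d-d/n|\le L\sqrt{d/n}+L^2$ for all $d$. If $d_j$ proposals to other women precede her $j$th offer, then $Z_{d_j}=j-1$, so $d_j/n=j+O(L\sqrt j)$ for $j>a$. By coupon collection, q.s.\ all other women hold a man after $nL^2<d_j$ proposals. Run $j$ then ends with this offer, and $nM_j=d_j+j$. This proves~\eqref{eq:late}.

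We now have two descriptions of $\RW$, namely $n/J$ and $X/B$. Comparing them gives the moments of $V$.

\begin{lemma}\label{lem:V}
Q.s.\ $V\le L^6$. Moreover,
\[
\E V=H+O(n^{-c}),\qquad \Var V=O(1),\qquad \PP(V>L+\sqrt L+1)=O(e^{-\sqrt L}).
\]
\end{lemma}
\begin{proof}
Given $K<n/L^6$, the probability that some proposer has rank $O(L^4)$ is at most $1/2$. So~\eqref{eq:maxrank} proves the first claim, and it follows that $J>a$ is likely.

By~\eqref{eq:joint}, \eqref{eq:hyperbola}, and~\eqref{eq:late}, it is likely that $\ln(n/J)=\ln(X/B)+O(n^{-c})$. The variable $\ln(X/B)$ has density at most $1$, because $-\ln B$ is a standard exponential independent of $X$. Hence the distribution functions of $n/J$ and $X/B$ differ uniformly by $O(n^{-c})$. At $v>0$ they equal $\E(1-V/v)_++O(\E[1/K])$ and $\E(1-X/v)_+$, respectively. Thus
\[
\E(v-V)_+=\E(v-X)_++O(n^{-c})\qquad(0\le v\le L^6).
\]
The tails of $V\le n$ and of $X$ beyond $L^6$ are negligible, so $v=L^6$ gives $\E V=H+O(n^{-c})$. Since $(V-v)_+=(v-V)_++V-v$, we obtain
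\[
\E(V-v)_+=\E(X-v)_++O(n^{-c})\qquad(0\le v\le L^6).
\]
Integrating over $v$ gives $\E V^2=\E X^2+O(n^{-c})$, and hence the variance bound. For the last claim, take $v=L+\sqrt L$ and use $\E(X-v)_+\le ne^{-v}$.
\end{proof}

\begin{lemma}\label{lem:early}
The sum $\Theta=\sum_{j\le a}1/M_j$ satisfies $\E\Theta=1+\ln(a/H)+O(L^{-2})$ and $\Var\Theta=O(1/L)$.
\end{lemma}
\begin{proof}
Fix $j\le a$ and generate run $j$ by Poisson draws, with the sexes interchanged. Let $Y$ be the time by which all women other than $g$ have been drawn, and let $\Gamma_j$ be the time of the $j$th draw on $g$. These times are independent and q.s.\ at most $t$. Here $Y$ is a maximum of $n-1$ standard exponentials and $\Gamma_j$ is a sum of $j$ of them.

The proof of Lemma~\ref{lem:short} applies to this run if $g$ is never counted as open, since a man who makes a strong draw is held until that woman is drawn again. In particular, q.s.\ at most $2t$ men draw $g$, and each makes at most $D$ draws. A void draw therefore lands on $g$ with probability $O(tD/n)$. If none does, the run ends at time $\max(Y,\Gamma_j)$, when every woman holds a man. Then $M_j=\max(Y,\Gamma_j)+O(n^{-0.4})$ outside a negligible event. Since $M_j\ge1$, we obtain
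\begin{equation}\label{eq:approx}
\bigl\|1/M_j-1/\max(Y,\Gamma_j)\bigr\|_2=O(n^{-1/3}).
\end{equation}
The coupling depends on $j$, but we use it only for the mean and variance of each single term. The errors add up to $O(an^{-1/3})$.

The densities of $\Gamma_1,\dots,\Gamma_a$ at $s$ sum to $\PP(\Gamma_a>s)$. Since $\Gamma_a>Y$ q.s.,
\[
\sum_{j\le a}\E\frac1{\max(Y,\Gamma_j)}=\E\int_0^{\Gamma_a}\frac{ds}{\max(Y,s)}=1+\E\ln\Gamma_a-\E\ln Y+O(n^{-c}).
\]
The inequality $|\ln u-(u-1)|\le(u-1)^2/u$ gives $\E\ln\Gamma_a=\ln a+O(1/a)$ and $\E\ln Y=\ln H+O(L^{-2})$. This proves the formula for $\E\Theta$.

For the variance, H\"older's inequality gives
\[
\left\|\frac1{\max(Y,\Gamma_j)}-\frac1{\max(H,j)}\right\|_2
\le\frac{\|Y-H\|_4+\|\Gamma_j-j\|_4}{\max(H,j)}\left\|\frac1{\max(Y,\Gamma_j)}\right\|_4
=O\!\left(\frac{\sqrt j}{\max(H,j)^2}\right).
\]
These bounds sum to $O(L^{-1/2})$. The standard deviation of $\Theta$ is at most the sum of those of its terms, so~\eqref{eq:approx} completes the proof.
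\end{proof}

\begin{proof}[Proof of~\eqref{eq:one}]
By~\eqref{eq:late} and Lemma~\ref{lem:V}, the sum in~\eqref{eq:index} is q.s.\ $\Theta+\ln(n/a)-\ln V+O(n^{-c})$. Lemmas~\ref{lem:V} and~\ref{lem:early} and the Cauchy--Schwarz inequality give
\[
\E[V\Theta]=\E V\,\E\Theta+O(L^{-1/2})=H\bigl(1+\ln(a/H)\bigr)+O(L^{-1/2}).
\]
From $0\le v\ln(v/H)-(v-H)\le(v-H)^2/H$ we get $\E[V\ln V]=H\ln H+O(1/L)$. Therefore
\[
\E[n/\RM]=H\bigl(1+\ln(a/H)+\ln(n/a)-\ln H\bigr)+O(L^{-1/2})=H(L-2\ln H+1)+O(L^{-1/2}).
\]
By~\eqref{eq:hyperbola}, $\E\RW$ differs from this by $O(n^{-c})$.
\end{proof}

\section{Width and size of the residual core}\label{sec:core}

Suppose that each $w\in G$ truncates her true list after $b_w$. The matching $\mu^W$ remains stable, so every stable matching of the reported profile is perfect, and hence stable for the true profile. The reported core is therefore $\CC_G$. The women's average ranks within it have minimum $\RW_-$ and maximum $\RW$. Write $W=\RW-\RW_-$ for its width.

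\begin{corollary}\label{cor:width}
For $k\ge2$ we have $\E W=H/(k-1)+O(n^{-c})$. The width tends to zero in probability if and only if $k/\ln n\to\infty$. If $k/\ln n\to\kappa\in(0,\infty)$, then
\[
(\RW_--\ln n,\ W)\Rightarrow(\Lambda,\ \xi/\kappa),
\]
where $\Lambda$ is standard Gumbel and $\xi$ is an independent standard exponential.
\end{corollary}
\begin{proof}
Taking $k=n$ in~\eqref{eq:many} gives $\E\RW_-=H+O(n^{-c})$, and the first claim follows. Write $B=e^{-\xi/k}$. By~\eqref{eq:joint}, $W-X(e^{\xi/k}-1)\to0$ in probability. Since $X-L\Rightarrow\Lambda$, this gives the other claims.
\end{proof}

For one strategic woman, \cite[Section~4]{kupfer26} places $\E|\CC_G|$ between $n^{(\ln2)/2-o(1)}$ and Pittel's $\E|\SM|\sim e^{-1}n\ln n$. We show that her manipulation removes exactly a factor $\ln n$ from the latter.

\begin{theorem}\label{thm:size}
For every fixed $k\ge1$, $\E|\CC_G|\sim n/(ek)$.
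\end{theorem}

From here on $k$ is fixed, and constants may depend on it. For $w\in G$, let $S_w$ be the set of her proposers in DA when she rejects everyone and all others are truthful. Let $\lambda$ be the women-optimal matching of the market without $G$. Let $S'_w$ be the set of men who are unmatched in $\lambda$ or prefer $w$ to their $\lambda$-wife. The set $S_w$ does not depend on $w$'s preferences, and $S'_w$ does not depend on those of any member of $G$.

Whatever $G$ reports, every man weakly prefers each stable matching of the reported profile to $\lambda$. To see this, run women-proposing DA with $G$ entering last. In particular, $S_w\subseteq S'_w$. Call a set \emph{typical} if its size lies within $(1\pm2L^{-1/2})n/L$.

\begin{lemma}\label{lem:typical}
With probability $1-O(e^{-\sqrt L})$, both $S_w$ and $S'_w$ are typical.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:V} gives the lower bound for $|S_w|$, so it remains to bound $|S'_w|$ from above. Let $G$ enter last in the exploration. Then $\lambda$ is reached when only $k$ men remain undrawn. At time $u=L-\sqrt L$, the number of undrawn men is binomial with mean $e^{\sqrt L}$, so q.s.\ this has not yet happened.

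A man's threshold in $\lambda$ is then at most the lowest score drawn on him by time $u$, taken to be $1$ if there is none. The only exceptions are targets of void draws, and by Lemma~\ref{lem:short} with $t=\lceil L^2\rceil$ there are q.s.\ $O(L^6)$ of them. The lowest scores are independent with mean $\varphi(u)\le1/u$, so q.s.\ the thresholds sum to at most $n/u+n^{2/3}$. The men's scores for $w$ are still unrevealed. Hence q.s.\ $|S'_w|\le n/u+2n^{2/3}$.
\end{proof}

The failure probability in this lemma cannot be superpolynomially small. For $k=1$, two men remain undrawn at time $u=2L$ with probability asymptotic to $n^{-2}/2$, and the same argument then gives $K\le(\frac12+o(1))n/L$. The concentration of $K$ stated in~\cite[Lemma~2]{kupfer26} is therefore too strong. We do not use it, and the main theorem of that paper follows from Theorem~\ref{thm:ranks}.

Call a perfect matching \emph{$G$-admissible} if no woman outside $G$ belongs to a blocking pair. Let $N_G$ count these matchings. We estimate its mean by adapting Knuth's integral and Pittel's evaluation of it~\cite{pittel89}.

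\begin{lemma}\label{lem:integral}
$\E N_G\sim n^{k+1}/(ekL^k)$.
\end{lemma}
\begin{proof}
Use uniform scores on both sides, number the women outside $G$ by $1,\dots,n-k$, and consider the identity matching. Given the men's scores $x_i$ and these women's scores $y_j$ for their partners, the pairs $(i,j)$ with $i\ne j$ block independently with probabilities $x_iy_j$. Thus
\[
\E N_G=n!\int_{[0,1]^{n-k}}\prod_{i=1}^nI_i(y)\,dy,\qquad I_i(y)=\int_0^1\prod_{j\ne i}(1-xy_j)\,dx.
\]
Write $y=up$, where $u=\sum_jy_j$, and set $y_i=p_i=0$ for $i>n-k$. With $p$ uniform on the simplex,
\[
\E N_G=\frac{n!}{(n-k-1)!}\int_0^\infty\frac{f_n(u)}{u^{k+1}}\,du,\qquad
f_n(u)=\E\Bigl[\one\{u\max_jp_j\le1\}\prod_{i=1}^nuI_i(up)\Bigr].
\]

We have $I_i\le\varphi(u-y_i)$. The ratio $\varphi(u-y_i)/\varphi(u)$ is always at most $e^{y_i}$. For $u\ge2$ it is also at most $u/(u-y_i)\le e^{2y_i/u}$. Hence $f_n(u)\le e^2(1-e^{-u})^n$ for all $u$. The range $u\le L/2$ therefore contributes at most $L(1-n^{-1/2})^{n-k-1}$ to the integral, and $f_n(vL)\to0$ for fixed $v<1$.

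Now let $u=vL$ with $v>1$ fixed, so that $e^{-u}=o(1/n)$. Representing $p$ by normalized independent exponentials shows that $\max_jp_j\le2L/n$ and $n\sum_jp_j^2=2+o(1)$ with probability tending to one. On this event, uniformly in $i$,
\begin{align*}
uI_i=\int_0^u\prod_{j\ne i}(1-zp_j)\,dz
&=\int_0^ue^{-z}\Bigl(1+zp_i-\frac{z^2}2\sum_jp_j^2+o(1/n)\Bigr)dz\\
&=1+p_i-\frac2n+o(1/n).
\end{align*}
The product over $i$ tends to $e^{1-2}$, so $f_n(vL)\to e^{-1}$ by bounded convergence. Dominated convergence on $v\ge1/2$ now gives $\E N_G\sim n^{k+1}L^{-k}e^{-1}\int_1^\infty v^{-k-1}dv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Lennon and Pittel~\cite{lp09} proved that $\E|\SM|^2\sim(e^{-2}+\frac12e^{-3})(nL)^2$. By the Cauchy--Schwarz inequality, every event $\mathcal B$ of probability $O(e^{-\sqrt L})$ satisfies
\begin{equation}\label{eq:bad}
\E[|\SM|;\mathcal B]=o(n/L^k).
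\end{equation}

For a $G$-admissible $\mu$ and $w\in G$, let $P_w(\mu)$ consist of $\mu(w)$ and the men who prefer $w$ to their wives. Neither admissibility nor these sets depend on the preferences of $G$. The matching $\mu$ is stable exactly when each $w\in G$ ranks $\mu(w)$ first in $P_w(\mu)$. In particular it is stable for some reports of $G$, so $P_w(\mu)\subseteq S'_w$. Given all preferences outside $G$, it is stable with probability $\prod_w|P_w(\mu)|^{-1}\ge n^{-k}$.

Let $\CC'$ be the set of $G$-admissible matchings in which each $w\in G$ has her favorite man in $S'_w$. These matchings are stable, and $b_w\in P_w(\mu^W)\subseteq S'_w$, so $\CC'\subseteq\CC_G$. Given all preferences outside $G$, the mean of $|\CC'|$ is $N_G/\prod_w|S'_w|$. Let $\mathcal B$ be the event that some $S'_w$ is not typical. It is determined by those preferences, so $\E[N_G;\mathcal B]\le n^k\E[|\SM|;\mathcal B]$. Lemmas~\ref{lem:typical} and~\ref{lem:integral} and~\eqref{eq:bad} give
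\[
\E|\CC'|=(1+o(1))(L/n)^k\,\E N_G+o(n)\sim\frac n{ek}.
\]

Finally, if $\mu\in\CC_G\setminus\CC'$, then for some $w\in G$ the man $\mu(w)=b_w$ is her favorite in $S_w$ but not in $S'_w$. Fix $w$ and condition on all preferences but hers. Each $\{w\}$-admissible matching has this property with probability at most $1/|S_w|-1/|S'_w|$, which is $o(L/n)$ when both sets are typical. We use~\eqref{eq:bad} when they are not. By Lemma~\ref{lem:integral} for a single woman,
\[
\E|\CC_G\setminus\CC'|\le\sum_{w\in G}\bigl(o(L/n)\,\E N_{\{w\}}+o(n)\bigr)=o(n).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{akl17} I.~Ashlagi, Y.~Kanoria, and J.~D.~Leshno. Unbalanced random matching markets: The stark effect of competition. \emph{J. Political Economy} 125 (2017), 69--98.
\bibitem{dgs87} G.~Demange, D.~Gale, and M.~Sotomayor. A further note on the stable matching problem. \emph{Discrete Appl. Math.} 16 (1987), 217--222.
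\bibitem{gi89} D.~Gusfield and R.~W.~Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{kmp90} D.~E.~Knuth, R.~Motwani, and B.~Pittel. Stable husbands. \emph{Random Structures Algorithms} 1 (1990), 1--14.
\bibitem{kupfer} R.~Kupfer. The influence of one strategic agent on the core of stable matchings. arXiv:1806.04034, 2018.
\bibitem{kupfer26} R.~Kupfer. One strategic woman: Sharp ranks and a persistent core. arXiv:2611.06175, 2026.
\bibitem{lp09} C.~Lennon and B.~Pittel. On the likely number of solutions for the stable marriage problem. \emph{Combin. Probab. Comput.} 18 (2009), 371--421.
\bibitem{nnv21} N.~Ndiaye, S.~Norin, and A.~Vetta. Descending the stable matching lattice: How many strategic agents are required to turn pessimality to optimality? arXiv:2007.15748, 2020.
\bibitem{pittel89} B.~Pittel. The average number of stable matchings. \emph{SIAM J. Discrete Math.} 2 (1989), 530--549.
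\bibitem{pittel92} B.~Pittel. On likely solutions of a stable marriage problem. \emph{Ann. Appl. Probab.} 2 (1992), 358--401.
\bibitem{pittel19} B.~Pittel. On likely solutions of the stable matching problem with unequal numbers of men and women. \emph{Math. Oper. Res.} 44 (2019), 122--146; arXiv:1701.08900.
\bibitem{wilson96} D.~B.~Wilson. Generating random spanning trees more quickly than the cover time. \emph{Proc. 28th STOC} (1996), 296--303.
\bibitem{wilson72} L.~B.~Wilson. An analysis of the stable marriage assignment algorithm. \emph{BIT} 12 (1972), 569--575.
\end{thebibliography}

\end{document}
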